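# Quantum current algebras on curves for all symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Rubtsov quantized a Manin triple attached to $\mathfrak{sl}_2$ and a curve with a meromorphic differential. Enriquez extended this to finite-dimensional semisimple Lie algebras. We construct a flat quantum current algebra for every symmetrizable Kac–Moody algebra on every curve. Its classical limit maps onto the Manin triple. We compute the root multiplicities of this limit for a class containing all symmetric, finite and affine Cartan matrices. For a class containing all simply-laced matrices, we prove that the quadratic and Serre relations give a flat presentation.

## 1. Introduction

### 1.1. The Manin triple

Let $X$ be a compact connected Riemann surface and $\omega\ne0$ a meromorphic differential. Let $S$ be a nonempty finite set containing its zeros and poles. Let $K$ be the sum of the local fields at $S$, and $R\subset K$ the ring of functions regular off $S$. Put
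$$\langle f,g\rangle=\sum_S\operatorname{res}(fg\omega),\qquad \partial f=df/\omega .$$
Fix a Lagrangian complement $\Lambda$ to $R$, commensurable with the ring of integers of $K$.

Let $A=(a_{ij})$ be a generalized Cartan matrix such that $b_{ij}=d_ia_{ij}$ is symmetric, with $d_i\in\mathbb Z_{>0}$. Let $\mathfrak a=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be its Kac–Moody algebra [K]. The simple roots $\alpha_i$ are linearly independent, and the invariant form satisfies $(\alpha_i,\alpha_j)=b_{ij}$. Normalize $(e_i,f_i)=1$, so that $t_i=[e_i,f_i]$ is dual to $\alpha_i$.

Put $\mathfrak g=(\mathfrak a\otimes K)\oplus\mathbb Cc\oplus\mathbb CD$, with cocycle $\langle\partial\xi,\eta\rangle c$, with $[D,\xi]=\partial\xi$, and with $\langle c,D\rangle=1$. The Manin triple is given by
$$\mathfrak g_+=(\mathfrak h\otimes R)\oplus(\mathfrak n_+\otimes K)\oplus\mathbb CD,\qquad \mathfrak g_-=(\mathfrak h\otimes\Lambda)\oplus(\mathfrak n_-\otimes K)\oplus\mathbb Cc .$$

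### 1.2. Previous results

Theorem 5 of [ER1] quantizes this triple for $\mathfrak{sl}_2$. The corresponding PBW theorem is in [ER2]. The best result I know on arbitrary curves is due to Enriquez [E2], who treats all $A$ of finite type.

Beyond finite type, the closest results concern $\omega=dz$ or $dz/z$ on $\mathbb P^1$.

* Enriquez [E1] computed the reduction modulo $\hbar$ of the algebra defined by quadratic and Serre relations. In untwisted affine type it involves a toroidal central extension of the loop algebra. He proved flatness in finite type.
* Guay–Regelskis–Wendlandt [GRW] and Yang–Zhao [YZ] proved flatness of Yangians in simply-laced affine type. Wendlandt [W] treated their doubles.
* At generic $q$, Neguț found all relations of the shuffle algebra for symmetric matrices [N1], and for a "strongly symmetrizable" class containing the affine types other than $A_1^{(1)}$ [N2].
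* For quivers, Muthiah–Weekes [MW] and Jindal–Neguț [JN] study a different integral form, which is (super)commutative at $\hbar=0$, and relate it to Kac polynomials.

### 1.3. Results

We use two conditions on $A$.

* **(Div)** Whenever $a_{ij}\neq0$, one of $d_i,d_j$ divides the other. This holds for all symmetric, finite and affine matrices.
* **(Str)** Whenever $a_{ij}<0$, either $a_{ij}=-1$ or $a_{ji}=-1$. This implies (Div). It holds for all simply-laced matrices, all finite types, and all twisted or untwisted affine types except $A_1^{(1)}$.

Put $\Sigma_{i,k}=\{d_i(r-\frac{k+1}2):1\le r\le k\}$. For $i\ne j$ put $\beta_{ij}=-b_{ij}/2$ and
$$p_{ij}(k,l)=\#\{(u,v)\in\Sigma_{i,k}\times\Sigma_{j,l}:\ -\beta_{ij}<v-u\le\beta_{ij}\}.$$
A *multipartition* $\lambda$ has $m_{ik}$ parts of colour $i$ and length $k$. Put $|\lambda|=\sum m_{ik}k\alpha_i$, $(q)_m=\prod_{r=1}^m(1-q^r)$, and
$$E(\lambda)=\sum_i\sum_{k,l}\min(k,l)\,m_{ik}m_{il}-\sum_{i<j}\sum_{k,l}p_{ij}(k,l)\,m_{ik}m_{jl}.$$

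**Theorem.** *For every symmetrizable $A$ and every $(X,\omega,S,\Lambda)$, the algebra $U$ of §3 has the following properties.*

**(a)** *$U$ is topologically free over $\mathbb C[[\hbar]]$, and $U\cong U^-\otimes H\otimes U^+\otimes\mathbb C[D]$. It is a topological bialgebra, with a skew antipode on every smooth module.*

**(b)** *$U/\hbar U$ is the enveloping algebra of a Lie algebra $L$ with a surjection $\pi:L\to\mathfrak g$. On generators, $(\Delta-\Delta^{op})/\hbar$ reduces to the cobracket of the Manin triple. For $\alpha>0$ we have $L_{\pm\alpha}\cong\mathfrak m_\alpha\otimes K$, where $\mathfrak m_\alpha=\bigoplus_{j\ge0}\mathfrak m_{\alpha,j}$ is finite-dimensional and independent of the curve. The map $\pi$ is bijective in weight $0$ and at all real roots. It is an isomorphism in finite type and in type $A_1^{(1)}$.*

**(c)** *Under (Div),*
$$\prod_{\alpha>0}\prod_{j\ge0}\prod_{r\ge1}(1-q^{r-j}e^\alpha)^{-\dim\mathfrak m_{\alpha,j}}=\sum_\lambda\frac{q^{E(\lambda)}e^{|\lambda|}}{\prod_{i,k}(q)_{m_{ik}}}.\tag{1}$$
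*If $A$ is simply laced, $\sum_j\dim\mathfrak m_{\alpha,j}\,t^j$ is the Kac polynomial of $\alpha$.*

**(d)** *Under (Str), the positive part $L^+$ has the defining relations*
$$(z-w)[e_i(z),e_j(w)]=0,\qquad \operatorname{ad}e_i(z_1)\cdots\operatorname{ad}e_i(z_{1-a_{ij}})\,e_j(w)=0\quad(i\ne j).\tag{2}$$
*(The first relation includes $i=j$.) The algebra $U^+$ is defined by the quadratic relations (6) and the multiples, by colour-symmetric functions, of one deformed Serre element for each $i\ne j$. The same holds for $L^-$ and $U^-$.*

The new content is the theorem beyond finite type on arbitrary curves. The proof also gives a genus-zero statement that goes beyond [GRW, YZ].

**Corollary.** *Under (Str), the positive Yangian, defined over $\mathbb C[\hbar]$ by the quadratic and Serre relations, is free over $\mathbb C[\hbar]$ and embeds in the shuffle algebra.*

In general $L$ is larger than $\mathfrak g$, and Remark 4 shows that this cannot be avoided. Outside (Div), I do not compute $\dim\mathfrak m_\alpha$. As in [ER1, (2.12)], the skew antipode involves normally ordered products, so it is defined on smooth modules and not as an endomorphism of $U$.

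Shuffle algebras are due to Feigin–Odesskii [FO]. Their use for PBW theorems and the residue pairing come from [E1]. The filtration in §5 comes from [FS, FHHSY], and two-string divisibility conditions appear in [N1]. Ordering strings by their centres is modelled on the theory of multisegments [Z].

## 2. Conventions and kernels

### 2.1. Completions

A *space* is a countable direct sum of linearly compact vector spaces, each a countable product of copies of $\mathbb C$. The finite partial sums are its *bounded parts*. A morphism maps each bounded part continuously into a bounded part. The product $\otimes$ is the direct sum of the completed tensor products of the summands; compare [ER2, §1].

Spaces are projective objects of the abelian tensor category of ind-linearly compact vector spaces, so short exact sequences of spaces split. Tensor algebras, ideals and enveloping algebras are formed in this category. Over $\mathbb C[[\hbar]]$ we work modulo each power of $\hbar$ and take the limit. *Topologically free* means isomorphic to $V[[\hbar]]$ for a space $V$. A bar denotes reduction modulo $\hbar$.

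Let $V\vec\otimes V'$ consist of the series $\sum v_k\otimes v'_k$ with $v_k\to0$ inside a bounded part of $V$ and $v'_k$ arbitrary. A map from a space into $V\vec\otimes V'$ is a morphism if, on each bounded part of the source, one bounded part of $V$ suffices and all coefficients are morphisms to $V'$. If $V,V'$ are algebras, so is $V\vec\otimes V'$, and products of morphisms are morphisms. The coproduct will take values in $U\vec\otimes U$.

The ring $K_n=K^{\otimes n}$ is a product, over $S^n$, of copies of $\mathbb C[[u_1,\dots,u_n]][(u_1\cdots u_n)^{-1}]$. For $\alpha=\sum n_i\alpha_i$ of height $n$, let $K_\alpha\subset K_n$ be the invariants of $\prod\mathfrak S_{n_i}$. It is a complete semilocal Noetherian ring localized at one element, and $K_n$ is finite over it. Hence finitely generated $K_\alpha$-modules are spaces, and $K_\alpha$-linear maps between them are morphisms.

Choose $z\in K$ equal, at each point of $S$, to a local parameter plus a constant, with distinct constants. Then $z-w$ generates the ideal of the diagonal in $K_2$.

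A *field* $u(z)$ is a morphism $\varepsilon\mapsto u[\varepsilon]=\langle u(z),\varepsilon(z)\rangle$. Identities between fields are read against test functions. The kernel of the identity operator is $\delta(z,w)$.

### 2.2. Kernels

Let $r^a,\ell_a$ be dual bases of $R,\Lambda$, and put $G(z,w)=\sum r^a(z)\ell_a(w)$.

**Lemma 1** (cf. [ER1, §1]). *$G$ is the expansion for $w\ll z$ of an antisymmetric element of $\frac{\partial z}{z-w}+K_2$. Moreover $(\partial_z+\partial_w)G\in R\otimes R$.*

*Proof.* $G$ is the kernel of the projection $P$ onto $R$ along $\Lambda$. Up to $K_2$, the function $\partial z/(z-w)$ is the kernel of the projection onto polar parts. The difference of these projections kills an open subspace and has bounded image, so its kernel lies in $K_2$. Antisymmetry follows on multiplying $G(z,w)+G(w,z)=\delta(z,w)$ by $z-w$. Finally, $(\partial_z+\partial_w)G$ is the kernel of $[\partial,P]$, which takes values in $R$ and kills both $R$ and an open subspace. ∎

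Put $\sigma^t=e^{t\hbar\partial}$ and $\phi_{ij}(\partial)=(\sigma^{b_{ij}/2}-\sigma^{-b_{ij}/2})/\partial$. Choose
$$B_{ij}\in\phi_{ij}(\partial_z)G+\hbar^2(R\otimes R)[[\hbar]]\quad\text{with}\quad B_{ij}(z,w)=-B_{ji}(w,z)$$
in $K_2[(z-w)^{-1}][[\hbar]]$. One choice is $\frac12(\phi_{ij}(\partial_z)+\phi_{ij}(\partial_w))G$, by Lemma 1 and the evenness of $\phi_{ij}$. The remaining freedom is the parameter $\tau$ of [ER1], taken to vanish modulo $\hbar$.

Put $g_{ij}=e^{B_{ij}}$. We expand $B_{ij}$ and $g_{ij}$ with the second argument small. Write $\sim$ for equality up to a factor in $1+\hbar K_2[[\hbar]]$. Since $\partial z/(z-w)=\partial_z\log(z-w)$, Lemma 1 gives
$$g_{ij}\sim\frac{\sigma^{b_{ij}/2}z-w}{\sigma^{-b_{ij}/2}z-w}.$$
Divided differences give $\sigma^tz-w\sim z-\sigma^{-t}w$. Put
$$\zeta^\circ_{ij}=\frac{\sigma^{-b_{ij}/2}z-w}{z-w},\qquad v_{ij}=\frac{\zeta^\circ_{ji}(w,z)}{g_{ij}(z,w)\zeta^\circ_{ij}(z,w)},\qquad \zeta_{ij}=v_{ij}^{1/2}\zeta^\circ_{ij}.$$
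Then $v_{ij}\sim1$ and $v_{ij}(z,w)v_{ji}(w,z)=1$. Therefore
$$\zeta_{ij}\sim\zeta_{ij}^\circ,\qquad \zeta_{ji}(w,z)=g_{ij}(z,w)\zeta_{ij}(z,w).\tag{3}$$

Let $\Omega\in\mathfrak h\otimes\mathfrak h$ be the Casimir tensor, and choose $\varpi_i\in\mathfrak h$ with $\alpha_j(\varpi_i)=\delta_{ij}$. Put
$$B=\hbar\Omega G+\sum_{i,j}\varpi_i\otimes\varpi_j\,(B_{ij}-\hbar b_{ij}G),\qquad \gamma=(\partial_z+\partial_w)B\in\hbar\,{\textstyle\bigwedge^2}(\mathfrak h\otimes R)[[\hbar]].$$
A subscript $i$ means applying $\alpha_i$ to an $\mathfrak h$-factor, and $\bullet$ marks a factor left alone. This agrees with the notation $B_{ij}$.

## 3. The algebra

### 3.1. Cross relations

The generators are:

* $D$ and a central element $c$;
* fields $e_i(z)$ and $f_i(z)$;
* elements $h^+[p]$, for $p\in\mathfrak h\otimes R$;
* an $\mathfrak h$-valued field $h^-(z)$ that vanishes on test functions in $\mathfrak h\otimes R$.

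Put $s=e^{-\hbar c\partial}$, write $u(sz)=(su)(z)$, and set
$$Y=\hbar h^-,\quad \Gamma(z)=h^+[\gamma(\cdot,z)],\quad \psi_i^+(z)=\exp h^+[B_{\bullet i}(\cdot,z)],\quad \psi^-_i(z)=\exp(-Y_i(z)).$$
Let $\nabla$ be $\operatorname{ad}D$ plus the sum of $\partial$ over all displayed variables. Impose the following relations, divided by the evident powers of $\hbar$:
$$[h^+[p],h^+[p']]=0,\quad [h^+[p],Y(z)]=p(z)-p(sz),\quad [Y(z),Y(w)]=B(z,w)-B(sz,sw),\tag{R1}$$
$$[h^+[p],e_i(w)]=p_i(w)e_i(w),\qquad [Y(z),e_i(w)]=B_{\bullet i}(sz,w)e_i(w),\tag{R2}$$
$$[h^+[p],f_i(w)]=-p_i(w)f_i(w),\qquad [Y(z),f_i(w)]=-B_{\bullet i}(z,w)f_i(w),\tag{R3}$$
$$\hbar[e_i(z),f_j(w)]=\delta_{ij}\big(\delta(z,w)\psi^+_i(z)-\delta(z,sw)\psi_i^-(w)\big),\tag{R4}$$
$$[D,h^+[p]]=h^+[\partial p],\quad \nabla Y(z)=-\tfrac12(\Gamma(z)+\Gamma(sz)),\quad \nabla e_i=\tfrac12\Gamma_ie_i,\quad\nabla f_i=\tfrac12\Gamma_if_i.\tag{R5}$$
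Call this algebra $\tilde U$. These are the relations of [ER1], in the normalization of [ER2], with the formulas for $D$ rederived.

Since $B\equiv\hbar\Omega G$ modulo $\hbar^2$, the reductions of these relations hold in $\mathfrak g$. For example, they give
$$[e_i[\varepsilon],f_i[\eta]]=t_i\varepsilon\eta+\langle\partial\varepsilon,\eta\rangle c,\qquad [D,h^-[\ell]]=h^-[\partial\ell]+h^+[P\partial\ell]\quad(\ell\in\mathfrak h\otimes\Lambda).$$

Exponentiating (R2) and (R3) gives
$$\begin{aligned}e_i(z)\psi^+_j(w)&=g_{ij}(z,w)^{-1}\psi^+_j(w)e_i(z),& e_i(z)\psi_j^-(w)&=g_{ji}(sw,z)\psi_j^-(w)e_i(z),\\ \psi^+_j(w)f_i(z)&=g_{ij}(z,w)^{-1}f_i(z)\psi_j^+(w),&\psi_j^-(w)f_i(z)&=g_{ji}(w,z)f_i(z)\psi^-_j(w).\end{aligned}\tag{4}$$

Let $H$ be the algebra on $c,h^\pm$ with relations (R1). Its brackets are central, so $H\cong(\mathbb C[c]\otimes\operatorname{Sym}(\mathfrak h\otimes K))[[\hbar]]$ as a module. Let $T^+$ and $T^-$ be the free algebras on the fields $e_i$ and $f_i$ respectively.

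**Lemma 2.** $\tilde U\cong T^-\otimes H\otimes T^+\otimes\mathbb C[D]$.

*Proof.* First omit $D$. Relations (R1)–(R3) define a smash product of $H$ with a free algebra. In it, (R4) is a rewriting rule $ef\to fe+H$ with no overlaps with itself. By the diamond lemma, it suffices that both sides of (R4) have the same commutators with each generator $h$ of $H$.

Let $\chi^e(z),\chi^f(z)$ be the eigenvalues of $\operatorname{ad}h$ on $e_i(z),f_i(z)$. By (R1), its eigenvalues on $\psi_i^+(z)$ and $\psi^-_i(z)$ are
$$\chi^e(z)+\chi^f(z)\quad\text{and}\quad\chi^e(sz)+\chi^f(z).\tag{5}$$
This is the required identity.

It remains to show that (R5) defines a derivation. Compatibility with the relations involving $h^+[p]$ is immediate. Antisymmetry of $\gamma$ gives
$$[\Gamma(z),Y(w)]=\gamma(z,sw)-\gamma(z,w),\qquad [Y(z),\Gamma(w)]=\gamma(sz,w)-\gamma(z,w).$$
Also, $\operatorname{ad}\Gamma(z)$ has eigenvalue $-\gamma_{\bullet i}(z,w)$ on $e_i(w)$ and $+\gamma_{\bullet i}(z,w)$ on $f_i(w)$. The Leibniz rule now gives
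$$\begin{aligned}\nabla[Y(z),Y(w)]&=\gamma(z,w)-\gamma(sz,sw),\\ (\nabla-\tfrac12\Gamma_i(w))[Y(z),e_i(w)]&=\gamma_{\bullet i}(sz,w)e_i(w),\\ (\nabla-\tfrac12\Gamma_i(w))[Y(z),f_i(w)]&=-\gamma_{\bullet i}(z,w)f_i(w),\\ \nabla[e_i(z),f_j(w)]&=\tfrac12\big(\Gamma_i(z)+\Gamma_j(w)-\gamma_{ij}(z,w)\big)[e_i(z),f_j(w)].\end{aligned}$$
The first three lines agree with (R1)–(R3), because $\nabla B=\gamma$.

When $[Z,\nabla Z]$ is central, $\nabla e^Z=(\nabla Z+\frac12[Z,\nabla Z])e^Z$. Hence
$$\nabla\psi^+_i=\Gamma_i\psi_i^+,\qquad \nabla\psi_i^-(w)=\tfrac12\big(\Gamma_i(sw)+\Gamma_i(w)-\gamma_{ii}(sw,w)\big)\psi_i^-(w).$$
Since $\nabla$ kills both delta functions and $\gamma_{ii}(z,z)=0$, the fourth line agrees with (R4). ∎

### 3.2. The remaining relations

The weight space $T^+_\alpha$ is a sum of copies of $K_n[[\hbar]]$, one for each word $e_{i_1}(z_1)\cdots e_{i_n}(z_n)$. For positions $a,b$ in a word, abbreviate $\zeta_{ab}=\zeta_{i_ai_b}(z_a,z_b)$, and likewise $g_{ab}$ and $\gamma_{ab}$. For a test function $F$ attached to the word, put
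$$\operatorname{sh}(F)=\operatorname{Sym}\Big(F\prod_{a<b}\zeta_{ab}\Big).$$
Here Sym sums over all colour-preserving substitutions of a fixed set of coloured variables.

The map sh is $K_\alpha[[\hbar]]$-linear. It is a homomorphism to the shuffle product
$$f*f'=\sum_{I\sqcup J}f(z_I)f'(z_J)\prod_{a\in I,\,b\in J}\zeta_{ab}.$$
Its kernel $N^+$ is therefore an ideal. It contains the quadratic relations
$$(z-w)\zeta_{ji}(w,z)\,e_i(z)e_j(w)=(z-w)\zeta_{ij}(z,w)\,e_j(w)e_i(z).\tag{6}$$

Define $\operatorname{sh}^-$ and $N^-\subset T^-$ in the same way, using $\zeta^-_{ab}=\zeta_{ba}$. Set
$$U^\pm=T^\pm/N^\pm,\qquad U=\tilde U/(N^+,N^-).$$
Thus $U^-$ is the opposite algebra of $U^+$. Each $U^+_\alpha$ is a finitely generated $K_\alpha[[\hbar]]$-module without $\hbar$-torsion. It is therefore topologically free, and $N_\alpha^+$ is a direct summand of $T^+_\alpha$ over $\mathbb C[[\hbar]]$.

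For any splitting $I\sqcup J$ of the positions in a word, (3) gives
$$\prod_{a<b\text{ in }I}\zeta_{ab}\prod_{a<b\text{ in }J}\zeta_{ab}\prod_{\substack{a\in J,\ b\in I\\a<b}}g_{ab}^{-1}=\frac{\prod_{a<b}\zeta_{ab}}{\prod_{b\in I,\,a\in J}\zeta_{ba}}.\tag{7}$$
The denominator on the right does not depend on the order of the letters. The same identity holds with $\zeta^-$ and $g$ in place of $\zeta$ and $g^{-1}$.

**Proposition 3.** $U\cong U^-\otimes H\otimes U^+\otimes\mathbb C[D]$.

*Proof.* We show that $N^-\otimes H\otimes T^++T^-\otimes H\otimes N^+$ is an ideal stable under $\operatorname{ad}D$. Let $\nu\in N^+_\alpha$.

A generator of $H$ acts on test functions by multiplication by a colour-symmetric function with coefficients in $\mathbb C[c]$. So its commutator with $\nu$ lies in $H\otimes N^+$.

Compute $[\nu,f_j(w)]$ by (R4), and move $\psi^\pm$ to the left by (4). Identity (7), with $I$ a single position, gives
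$$(\mathrm{id}\otimes\operatorname{sh})\big(\hbar[\nu,f_j(w)]\big)=\psi^+_j(w)\Phi(w)-\psi^-_j(w)\Phi(sw),\qquad \Phi(w)=\frac{\operatorname{sh}(\nu)(w,z_2,\dots,z_n)}{\prod_{b\geq2}\zeta_{ji_b}(w,z_b)}.\tag{8}$$
The first term is expanded for $w\ll z_b$ and the second for $w\gg z_b$. Both vanish, so $[\nu,f_j(w)]\in H\otimes N^+$.

Next apply $\operatorname{ad}D$ to a word with test function $F$, and move the factors $\Gamma$ to the left. With $\partial_{tot}=\sum\partial_{z_a}$, the result is the same word with test function
$$\tfrac12\sum_a\Gamma_{i_a}(z_a)F+\Big(\partial_{tot}-\tfrac12\sum_{a<b}\gamma_{ab}\Big)F.$$
The first multiplier is colour-symmetric. By (3), the function $\theta_{ab}=\partial_{tot}\log\zeta_{ab}+\frac12\gamma_{ab}$ is symmetric in $a,b$. So sh of the second term is $(\partial_{tot}-\sum_{a<b}\theta_{ab})\operatorname{sh}F$. Hence $[D,\nu]\in H\otimes N^+$.

The same computations apply to $N^-$, with $\psi^\pm$ moved to the right. Lemma 2 finishes the proof. ∎

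**Remark 4.** Let $M\subset T^+$ be a graded submodule with $M_0=0$ and $[M,f_j(w)]\subset H\otimes M$ for all $j$. Then $M\subset N^+$. Indeed, (8) holds for all $\nu\in T^+_\alpha$, and for $\nu\in M$ its left side vanishes by induction on height. The part of the right side linear in $h^+$ then forces $\Phi=0$. So no graded quotient of $\tilde U$ with a triangular decomposition over $H$ has a smaller positive part than $U$.

## 4. Coproduct and skew antipode

Write $s_1,s_2$ for $s$ formed with $c\otimes1$ and $1\otimes c$. Let $c$ and $h^+[p]$ be primitive, let the counit $\epsilon$ kill all generators, and put
$$\begin{aligned}\Delta Y(z)&=Y(z)\otimes1+1\otimes Y(s_1z),\\ \Delta e_i(z)&=e_i(z)\otimes\psi_i^+(z)+1\otimes e_i(z),\\ \Delta f_i(z)&=f_i(z)\otimes1+\psi_i^-(z)\otimes f_i(s_1z),\\ \Delta D&=D\otimes1+1\otimes D+Q,\qquad Q=\tfrac12(h^+\otimes h^+)[\gamma].\end{aligned}$$
Modulo any power of $\hbar$, the first factors in each infinite sum tend to zero, because $\ell_a\to0$. So these are morphisms into $U\vec\otimes U$.

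We have $\Delta\psi_i^+=\psi_i^+\otimes\psi_i^+$ and $\Delta\psi_i^-(z)=\psi_i^-(z)\otimes\psi^-_i(s_1z)$. Coassociativity and the counit axiom follow on generators. We now check the relations.

**(R1)–(R3).** The two contributions to (R1) telescope. By (5), $\Delta Y(u)$ acts on $e_i(z)\otimes\psi_i^+(z)$ with eigenvalue
$$B_{\bullet i}(s_1u,z)+B_{\bullet i}(s_1s_2u,z)-B_{\bullet i}(s_1u,z)=B_{\bullet i}(s_1s_2u,z).$$
It acts on $\psi^-_i(z)\otimes f_i(s_1z)$ with eigenvalue
$$B_{\bullet i}(s_1u,s_1z)-B_{\bullet i}(u,z)-B_{\bullet i}(s_1u,s_1z)=-B_{\bullet i}(u,z).$$
Likewise $\Delta h^+[p]$ acts on these terms by $\pm p_i(z)$. The terms $1\otimes e_i$ and $f_i\otimes1$ are immediate.

**(R4).** By (4), $e_i(z)\otimes\psi_i^+(z)$ commutes with $\psi^-_j(w)\otimes f_j(s_1w)$. In the two remaining commutators, the terms $\delta(z,s_1w)\psi_i^-(w)\otimes\psi_i^+(z)$ cancel. What remains is $\Delta$ of the right side of (R4).

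**(R5).** If $u,v$ have $h^+$-eigenvalues $\chi,\chi'$, then
$$[Q,u\otimes v]=\tfrac12(\chi\otimes h^++h^+\otimes\chi'-\chi\otimes\chi')[\gamma]\cdot(u\otimes v).$$
The multipliers are as follows.

| $u\otimes v$ | twice the multiplier |
|---|---|
| $e_i(z)\otimes\psi_i^+(z)$ | $-1\otimes\Gamma_i(z)$ |
| $1\otimes e_i(z)$ | $\Gamma_i(z)\otimes1$ |
| $f_i(z)\otimes1$ | $1\otimes\Gamma_i(z)$ |
| $\psi_i^-(z)\otimes f_i(s_1z)$ | $1\otimes\Gamma_i(z)-1\otimes\Gamma_i(s_1z)-\Gamma_i(s_1z)\otimes1+\gamma_{ii}(s_1z,z)$ |

Adding the action of $\nabla$ on the two factors gives $\frac12\Delta\Gamma_i(z)$ in every row. The relation for $Y$ follows from
$$2[Q,\Delta Y(z)]=1\otimes(\Gamma(s_1z)-\Gamma(z))+(\Gamma(s_1z)-\Gamma(s_1s_2z))\otimes1.$$
The relation for $h^+$ holds because $Q$ commutes with $\Delta h^+$.

**The ideals $N^\pm$.** By (4), the coproduct of an $e$-word is
$$\sum_{I\sqcup J}\ \prod_{a\in J,\ b\in I,\ a<b}g_{ab}^{-1}\cdot e_I\otimes\psi_I^+e_J .$$
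Fix the weights of $I$ and $J$, and apply sh to both $e$-words. By (7), this component of $\Delta\nu$ becomes $\operatorname{sh}(\nu)\,\psi_I^+/\prod_{b\in I,a\in J}\zeta_{ba}$, expanded for $z_I\ll z_J$. It vanishes for $\nu\in N^+$.

It follows that every coefficient of $(\operatorname{sh}\otimes\mathrm{id})\Delta\nu$ lies in $H\otimes N^+$. For any morphism $\xi:U\to\mathbb C[[\hbar]]$ we therefore have $(\mathrm{id}\otimes\xi)\Delta\nu\in N^+$. Such $\xi$ separate points by Proposition 3. So $\Delta\nu=0$ in $U\vec\otimes U$.

For an $f$-word, the corresponding term is $\prod g_{ab}\cdot f_I\psi^-_J\otimes f_J(s_1z_J)$. Apply $\operatorname{sh}^-$ in the first factor and $s_1\circ\operatorname{sh}^-$ in the second. The result has the same form as before, with $\psi_I^+$ replaced by
$$\psi_J^-\prod_{a<b\text{ in }J}\frac{\zeta^-_{i_ai_b}(s_1z_a,s_1z_b)}{\zeta^-_{i_ai_b}(z_a,z_b)} .$$
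This expression is independent of the order of $J$, by (3) and the following consequence of (R1):
$$\psi^-_i(z)\psi^-_j(w)=\frac{g_{ij}(z,w)}{g_{ij}(sz,sw)}\,\psi_j^-(w)\psi_i^-(z).$$
So $\Delta N^-=0$ as well, and $U$ is a bialgebra.

**Skew antipode.** Let $M$ be a $U/\hbar^m$-module with action $\rho$. Call a linear map $\varphi:U/\hbar^m\to\operatorname{End}M$ *smooth* if, for each $v\in M$, the map $u\mapsto\varphi(u)v$ kills an open subspace of every bounded part. Call $M$ smooth if $\rho$ is smooth.

Smooth maps form an associative algebra with unit $\epsilon$ under
$$(\varphi\star\varphi')(u)=\sum\varphi(u_{(2)})\varphi'(u_{(1)}).$$
The sum is finite on each vector, because $u_{(1)}\to0$.

On a generator, $(\mathrm{id}-\epsilon)^{\otimes k}$ applied to the $k$-fold coproduct is divisible by $\hbar^{k-1}$. On a product of $l$ generators it is divisible by $\hbar^{k-l}$. So $S'=\sum_{k\geq0}(\epsilon-\rho)^{\star k}$ is a finite sum on each bounded part, and it is the two-sided $\star$-inverse of $\rho$. This is the skew antipode. For example, $S'e_i(z)=-\psi_i^+(z)^{-1}e_i(z)$, as in [ER1, (2.12)]. Part (a) is proved.

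**Cobracket.** Put $h_i^+(z)=\sum h^+[t_ir^a]\ell_a(z)$. Modulo $\hbar$, the map $(\Delta-\Delta^{op})/\hbar$ kills $c$ and $h^+$, and sends
$$e_i(z)\mapsto e_i(z)\wedge h^+_i(z),\qquad f_i(z)\mapsto f_i(z)\wedge h_i^-(z)-c\wedge\partial f_i(z),$$
$$h^-(z)\mapsto-c\wedge\partial h^-(z),\qquad D\mapsto(h^+\otimes h^+)[\Omega(\partial_z+\partial_w)G].$$
Pairing the image of a generator $u\in\mathfrak g_\pm$ with $v\otimes v'\in\mathfrak g_\mp^{\otimes2}$ gives $\pm\langle u,[v,v']\rangle$. For $D$, this uses $\langle(\partial_z+\partial_w)G,\ell\otimes\ell'\rangle=\langle\partial\ell,\ell'\rangle$. So this is the cobracket of the Manin triple.

## 5. The rational model

### 5.1. Definitions

Repeat §3.2 with test functions in $\mathbb C[x_1,\dots,x_n,\hbar]$ and with
$$\zeta_{ij}(x,y)=\frac{x-y-b_{ij}\hbar/2}{x-y}.$$
Call the resulting objects $\mathsf T$, $\mathsf N$ and $\mathsf Y=\mathsf T/\mathsf N$. They are graded by weight and by degree, where $\deg x_a=\deg\hbar=1$.

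Let $\mathsf x$ be the mean of the $x_a$. By translation invariance, $\mathsf Y_\alpha=\mathsf Y^{red}_\alpha[\mathsf x]$, where $\mathsf Y_\alpha^{red}$ uses only test functions of the differences $x_a-x_b$. **Define $\mathfrak m_\alpha\subset\bar{\mathsf Y}^{red}_\alpha$ to be the span of the Lie monomials with such test functions**, graded by degree.

**Lemma 5.** *The relations (2) hold in $\bar{\mathsf Y}$.*

*Proof.* The first relation is (6) modulo $\hbar$. For $i=j$ it gives $[e_i(x),e_i(y)]=0$, since antisymmetric test functions are divisible by $x-y$.

Let $F_k=\prod_{a=1}^k(x_a-y)^{-1}$, where the $x_a$ have colour $i$ and $y$ has colour $j$. The shuffle commutator of $\operatorname{sh}e_i[1]$ with $F_k$ is $F_{k+1}$ times
$$\sum_{t=1}^{k+1}\Big[(x_t-y-\tfrac{b_{ij}\hbar}2)\prod_{a\ne t}\Big(1-\frac{d_i\hbar}{x_t-x_a}\Big)-(x_t-y+\tfrac{b_{ij}\hbar}2)\prod_{a\neq t}\Big(1+\frac{d_i\hbar}{x_t-x_a}\Big)\Big].$$
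This expression is symmetric with at most simple poles, so it is a polynomial. It is homogeneous of degree one and odd in $\hbar$. Hence it equals its term linear in $\hbar$, which is $-\hbar(k+1)d_i(a_{ij}+k)$.

Thus $(\operatorname{ad}e_i[1])^{1-a_{ij}}e_j[1]\in\mathsf N$, and so are its multiples by symmetric polynomials. The fields $e_i$ commute with themselves modulo $\hbar$, so this gives the second relation of (2). ∎

**Lemma 6** (Dong's lemma). *Suppose fields satisfy the first relation of (2), in this model or on $X$. Then each Lie monomial in them kills a power of the diagonal ideal $(z_a-z_b)_{a,b}$.*

*Proof.* It suffices to treat $[e(z_1),u(z_2,\dots,z_n)]$. By induction, it is killed by a power of the diagonal ideal in $z_2,\dots,z_n$. It is also killed by $\prod_{b\geq2}(z_1-z_b)$. Together these generate an ideal containing a power of the full diagonal ideal. ∎

In particular $\mathfrak m_\alpha$ is finite-dimensional.

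### 5.2. The limit of the shuffle ideal

**Assume (Div) for the rest of §5.**

Let $O_\alpha$ be the ring of colour-symmetric polynomials. Each element of $\operatorname{sh}(\mathsf T_\alpha)$ has a numerator in $O_\alpha[\hbar]$ over the denominator $\prod(x_a-x_b)$, taken over pairs of different colours. Specialization and divisibility refer to numerators. Degree refers to the whole fraction.

The image of sh is an ideal $J_\alpha\subset O_\alpha[\hbar]$. Let $W_\alpha$ be its saturation with respect to $\hbar$. In a single colour, $J_\alpha$ is the whole ring, because $\operatorname{sh}(1)=n!$.

Let $W^0_\alpha\subset O_\alpha$ consist of the $f$ with the following property for all $i\ne j$ and all $k,l$. If $k$ variables of colour $i$ are set to $y$, and $l$ variables of colour $j$ are set to $y'$, then $f$ becomes divisible by $(y-y')^{kl-p_{ij}(k,l)}$.

**Proposition 7.** *We have $\bar W_\alpha=W_\alpha^0$. Its Hilbert series is $q^{-n}\sum_{|\lambda|=\alpha}q^{E(\lambda)}/\prod(q)_{m_{ik}}$, where $n$ is the height of $\alpha$.*

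*Proof.* A *string* of colour $i$, length $k$ and centre $y$ is the set $y+\hbar\Sigma_{i,k}$.

**Step 1: $\bar W\subset W^0$.** By homogeneity, put $\hbar=1$. Take strings $a,b$ of colours $i\ne j$, lengths $k,l$ and centres $y_a,y_b$. Put $\beta=\beta_{ij}$ and
$$\kappa(t)=\#\{(u,v)\in\Sigma_{i,k}\times\Sigma_{j,l}:v-u=t\}=\kappa(-t),\qquad Z_{ab}=\prod_{\tau\in\mathbb R}(y_a-y_b-\tau)^{\kappa(\beta+|\tau|)} .$$
Then $\deg Z_{ab}=kl-p_{ij}(k,l)$. It suffices to show that $Z_{ab}$ divides the specialization of each $f\in J$. Indeed, $Z_{ab}$ is monic in $y_a-y_b$, so its homogenization then divides the specialization of each element of $W$. The case $\beta=0$ is immediate, so let $\beta>0$.

The function $f$ is a sum of terms indexed by total orders $\prec$ on the variables. A term survives the specialization only if $\prec$ is increasing along each string. Fix such a term, and fix $y_a-y_b=\tau$. By symmetry assume $\tau\ge0$.

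A pair of points of different colours at distance $\beta$ contributes a zero exactly when its lower point comes first. The lower points of these pairs form the sets
$$P_1=a\cap(b-\beta),\qquad P_2=b\cap(a-\beta),\qquad\text{with } |P_1|=\kappa(\beta+\tau).$$
Suppose $u\in P_1$, $v\in P_2$ and $|u-v|\le\beta$. Then one of the two corresponding pairs contributes a zero, since otherwise
$$u+\beta\prec u\preceq v+\beta\prec v\preceq u+\beta .$$
So it suffices to find $\theta\in[-\beta,\beta]$ with $P_1+\theta\subset P_2$.

We may assume $P_1\neq\emptyset$. Let $u_0\le u_1$ be its extreme points. Since $2\beta$ is a multiple of both $d_i$ and $d_j$, any $\theta$ will do that is congruent to $\beta$ modulo both $d_i$ and $d_j$ and satisfies
$$\max(-\beta,\ \min b-u_0)\le\theta\le\min(\beta,\ \max a-\beta-u_1).$$
This interval is nonempty. Indeed $\min b-u_0\le\beta$, $\max a-\beta-u_1\ge-\beta$, and
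$$(\max a-\beta-u_1)-(\min b-u_0)\ge(\max a+\min a)-(\max b+\min b)=2\tau\geq 0 .$$
Its left endpoint is congruent to $\beta$ modulo $d_j$, and its right endpoint is congruent to $\beta$ modulo $d_i$. By (Div), one of the two endpoints satisfies both congruences.

**Step 2: an upper bound for $W^0$.** For $|\lambda|=\alpha$, let
$$\varphi_\lambda:O_\alpha[\hbar]\to\mathbb C[y,\hbar]^{\operatorname{Aut}\lambda}$$
specialize the variables to strings, one for each part $a$ of $\lambda$, with independent centres $y_a$. Here $\operatorname{Aut}\lambda=\prod\mathfrak S_{m_{ik}}$.

Order multipartitions lexicographically, colour by colour, with parts listed in decreasing order. A subscript $\le\lambda$ denotes the common kernel of the $\varphi_\mu$ with $\mu>\lambda$. The subscript $<\lambda$ also imposes $\varphi_\lambda=0$. For the least $\lambda$, the map $\varphi_\lambda$ is injective.

Two strings of the same colour are *linked* if their union is a string longer than both. This happens for $2\min(k,l)$ values of $y_a-y_b$. For such a pair of parts, let $Z_{ab}$ be the product of the corresponding linear factors. Put $Z_\lambda=\prod_{a<b}Z_{ab}$, made homogeneous using $\hbar$. It is $\operatorname{Aut}\lambda$-invariant. We claim that
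$$\bar\varphi_\lambda(W^0_{\le\lambda})\subset\bar Z_\lambda\,\mathbb C[y]^{\operatorname{Aut}\lambda}.\tag{9}$$

For pairs of different colours, the required divisibility is the definition of $W^0$. Let $a,b$ have the same colour and lengths $k\ge l$, and specialize all the other parts. Set $t$ of the remaining $k+l$ variables to $y_b$, and the rest to $y_a$. The power sums of the $x-y_a$ are then $t(y_b-y_a)^m$. So the coefficient of $(y_b-y_a)^r$ is a polynomial in $t$ of degree at most $r$.

This polynomial vanishes for $0\le t<l$ and for $k<t\le k+l$, because those specializations have type greater than $\lambda$. Hence it is zero for $r<2l$. Taking $t=l$ proves (9).

**Step 3: a lower bound for $J$.** At $\hbar=1$ we claim that
$$\varphi_\lambda(J_{\le\lambda})\supset Z_\lambda\,\mathbb C[y]^{\operatorname{Aut}\lambda}.\tag{10}$$
Both sides are submodules of a finite $O_\alpha$-module. So we may complete at a maximal ideal of $O_\alpha$, that is, at a coloured multiset $\mathbf p$ of complex numbers.

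The completion of $\mathbb C[y]^{\operatorname{Aut}\lambda}$ is a product indexed by the decompositions $\mathbf m$ of $\mathbf p$ into strings of type $\lambda$. The factor at $\mathbf m$ consists of the formal series in the centres that are invariant under permutations of identical strings.

Fix $\mathbf m$. Group identical strings into *blocks*, and order the blocks so that the real parts of their centres weakly decrease. Let $F$ be a formal function of the variables of all the blocks, symmetric within each block, and supported at this splitting of $\mathbf p$. Apply the shuffle product of the blocks, in the chosen order, to $F$. Each block has one colour, so the result $f$ lies in the completion of $J$.

Specialize $f$ near a decomposition $\mathbf m'$ of $\mathbf p$ of type $\mu\ge\lambda$. A nonzero term assigns the points of the strings of $\mathbf m'$ to blocks, preserving colours and positions. Moreover, the block index weakly increases as one moves up each string.

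Take a longest string $[u,v]$ of $\mathbf m'$ of the first colour. No string of $\mathbf m$ of that colour is longer. Let $y'$ and $y''$ be the centres of the blocks receiving $u$ and $v$. Then
$$\operatorname{Re}y'\le\operatorname{Re}\tfrac{u+v}2\le\operatorname{Re}y''\le\operatorname{Re}y'.$$
The first two inequalities use maximality of the length, and the last uses the order of the blocks. Equality forces both blocks to consist of copies of $[u,v]$. They are therefore the same block, and it receives the entire string.

Remove this string from $\mathbf m'$ and one copy from the block. Repeat, and then pass to the following colours. We conclude that $\mathbf m'=\mathbf m$, and that each string is assigned to its own block.

So $f$ lies in the completion of $J_{\le\lambda}$, and $\varphi_\lambda f$ is supported at $\mathbf m$. There it equals the specialization of $F$ times one factor for each pair of strings $a,b$ with $a$ in an earlier block than $b$. This factor depends only on $y_a-y_b$. We compute its order at $\mathbf m$.

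* For different colours, the order is $\kappa(\beta+y_a-y_b)$. Since $\operatorname{Re}(y_a-y_b)\ge0$, this is the order of $Z_{ab}$.
* For the same colour $i$, the order is
$$|(a-d_i)\cap b|-|a\cap b|=[\min a-d_i\in b]-[\max a\in b].$$
If $\max a\in b$, then $y_a\ge y_b$ and $a\ne b$ force $\min a-d_i\in b$. So the order is $0$ or $1$, and it is $1$ only for linked strings.

Thus the product of these factors is an invariant formal series dividing $Z_\lambda$. The specialization of $F$ can be any invariant series: let $F$ depend only on the variables near the lowest point of each block. This proves (10).

**Step 4: removing powers of $\hbar$.** We prove by increasing induction on $\lambda$ that $W_{\le\lambda}$ reduces onto $W^0_{\le\lambda}$ and that (9) is an equality.

Let $h\in\mathbb C[y]^{\operatorname{Aut}\lambda}$ be homogeneous. Homogenizing (10) gives $f\in W_{\le\lambda}$ with $\varphi_\lambda f=\hbar^rZ_\lambda h$. Choose $f$ with $r$ minimal.

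Suppose $r>0$. Then $\bar f\in W^0_{<\lambda}$ by Step 1, so by induction $\bar f=\bar f'$ for some $f'\in W_{<\lambda}$. The element $(f-f')/\hbar\in W_{\le\lambda}$ contradicts minimality. So $r=0$, and together with (9) this completes the induction.

Finally, $\deg Z_\lambda$ minus the degree of the denominator is $E(\lambda)-n$. This gives the Hilbert series. ∎

### 5.3. Duality

In this subsection we invert $x_1\cdots x_n$ in every weight, keeping the same notation. For a test function $F$ attached to a word, define
$$(F,f)=\operatorname{Res}\frac{F f}{\prod_{a<b}\zeta_{ba}}\,dx_1\cdots dx_n ,$$
expanded in $\hbar$ and for $|x_1|\gg\dots\gg|x_n|$. By homogeneity the values lie in $\mathbb C[\hbar]$. Modulo $\hbar$, a function $f$ that pairs to zero with all words is zero.

In $(F,\operatorname{sh}F')$, each term is the residue of $FF'\prod\zeta_{ab}/\zeta_{ba}$. The product is over the pairs with $a$ before $b$ in both words, and it is expanded for $x_a\gg x_b$. Hence
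$$(\nu,\operatorname{sh}\nu')=(\nu',\operatorname{sh}\nu).\tag{11}$$
In particular $(\mathsf N,W)=0$.

Similarly, in $(F,f*f')$ the factors linking the variables of $f$ to those of $f'$ expand with nonpositive degree in the variables of $f$. So for each $\nu$ there is a constant $C$ such that, for homogeneous $f,f'$ of nonzero weights,
$$(\nu,f*f')=0\quad\text{whenever }\deg f<-C.\tag{12}$$

Let $M\subset\bar{\mathsf T}$ be the annihilator of $W^0$. It contains $\bar{\mathsf N}$. It is an ideal, because $W^0$ is stable under taking Laurent coefficients in one variable at $0$ or $\infty$. It is a coideal for the coproduct with primitive generators, because $W^0=\bar W$ is a subalgebra.

Thus $\bar{\mathsf T}/M=U(\mathfrak l)$ for a Lie algebra $\mathfrak l$, and $W^0\subset U(\mathfrak l)^*$. By Lemma 6, the components of $\mathfrak l$ of fixed weight and degree are finite-dimensional. Choose a homogeneous basis $u_k$ of $\mathfrak l$, ordered by degree. Choose homogeneous $f_k\in W^0$ with $(u_l,f_k)=\delta_{kl}$.

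**Lemma 8.** *(i) A homogeneous functional on $U(\mathfrak l)_\alpha$ belongs to $W^0$ if and only if it kills all but finitely many ordered monomials in the $u_k$. The monomials in the $f_k$ span $W^0$.*

*(ii) A homogeneous functional on $W^0_\alpha$ with the vanishing property (12) is given by an element of $U(\mathfrak l)$.*

*Proof.* A $u$-monomial of length $r$ pairs to zero with every $f$-monomial of length greater than $r$. Between monomials of length $r$, the pairing is diagonal with nonzero entries.

(i) Multiplication by the product of the variables is bijective on each weight space of $\mathfrak l$. So an element of large degree is a combination of words whose last letter has a large exponent. A given $f\in W^0$ has bounded pole order at $0$. It therefore kills the ordered monomials whose last factor has large degree, and only finitely many monomials of the relevant weight and degree remain.

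Conversely, given a finitely supported functional, subtract $f$-monomials of lengths $1,2,\dots$ in turn. The process stops at the height of $\alpha$.

(ii) The product on $W^0$ is commutative. So by (12) and homogeneity, the functional kills all but finitely many $f$-monomials. Every element of $U(\mathfrak l)$ has the same property. Subtract $u$-monomials of decreasing lengths. ∎

**Proposition 9.** $\bar{\mathsf N}=M$. *Hence $\bar{\mathsf Y}=U(\mathfrak l)$.*

*Proof.* Let $\nu\in\mathsf T_\alpha$ be homogeneous with $\bar\nu\in M$. Then $\xi_1=\hbar^{-1}(\nu,\cdot)$ is a $\mathbb C[\hbar]$-valued functional on $W_\alpha$ satisfying (12). By Proposition 7 and Lemma 8(ii), we can write $\xi_1=(\nu_1,\cdot)+\hbar\xi_2$, where $\xi_2$ again satisfies (12).

Iterating, we find for each $r$ an element $\nu'\in\nu+\hbar\mathsf T$ with $(\nu',W)\subset\hbar^{r+1}\mathbb C[\hbar]$. By (11), $\operatorname{sh}\nu'$ is divisible by $\hbar^{r+1}$, so it lies in $\hbar^{r+1}W_\alpha$.

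By Noetherianity, $\hbar^rW_\alpha\subset J_\alpha$ for large $r$. Then $\operatorname{sh}\nu'\in\hbar J_\alpha$, and so $\nu\in\mathsf N+\hbar\mathsf T$. ∎

**Proof of (c).** On the Lie submodule, $x_1\cdots x_n$ acts as $\mathsf x^n$ plus a nilpotent operator. Hence $\mathfrak l_\alpha=\mathfrak m_\alpha[\mathsf x^{\pm1}]$. The subalgebra $\mathfrak l_+$ generated by polynomial test functions has components $\mathfrak m_\alpha[\mathsf x]$.

By Lemma 8(i), the graded dual of $U(\mathfrak l)/U(\mathfrak l)\mathfrak l_+$ consists of the elements of $W^0$ with polynomial numerator. In height $n$, an element of degree $d$ pairs with functions of degree $-d-n$. By PBW, the quotient has the character of $\operatorname{Sym}\big(\bigoplus_\alpha \mathsf x^{-1}\mathfrak m_\alpha[\mathsf x^{-1}]\big)$. Comparing with Proposition 7 gives (1).

We use Hua's formula [H, Theorem 4.9], in the form recalled in [MW, §1]. Take a loop-free quiver, and replace $p_{ij}(k,l)$ on the right of (1) by $\min(k,l)$ times the number of edges between $i$ and $j$. Then (1) holds with $\dim\mathfrak m_{\alpha,j}$ replaced by the coefficient of $t^j$ in the Kac polynomial of $\alpha$.

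If $a_{ji}=-1$, then $2\beta=d_j=|a_{ij}|d_i$. The intervals $[v-\beta,v+\beta)$ with $v\in\Sigma_{j,l}$ tile $[-l\beta,l\beta)$. Hence
$$p_{ij}(k,l)=\min(k,|a_{ij}|\,l).\tag{13}$$
For simply-laced $A$ this is $\min(k,l)$ on each edge, so Hua's formula applies. ∎

**Type $A_1^{(1)}$.** Here $p_{01}(k,l)=2\min(k,l)-\delta_{kl}$, so
$$E(\lambda)=\sum_{k,l}\min(k,l)(m_{0k}-m_{1k})(m_{0l}-m_{1l})+\sum_km_{0k}m_{1k}.$$
The first sum is Hua's exponent for the Kronecker quiver. For each $k$, apply the $q$-Chu–Vandermonde identity
$$\frac{q^{mm'}}{(q)_m(q)_{m'}}=\sum_j\frac{(-1)^jq^{j(j-1)/2}}{(q)_j(q)_{m-j}(q)_{m'-j}},$$
and sum over $j$ by Euler's identity. The right side of (1) becomes the Kronecker series times $\prod_{k\ge1}\prod_{r\ge0}(1-q^re^{k(\alpha_0+\alpha_1)})$.

The Kronecker Kac polynomials are $1$ at real roots and $1+t$ at imaginary roots. The extra product cancels the contribution of $t$. Therefore
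$$\dim\mathfrak m_\alpha=\dim\mathfrak a_\alpha\quad\text{in type }A_1^{(1)}.\tag{14}$$

### 5.4. Serre relations suffice under (Str)

**Proposition 10.** *Under (Str), the relations (2) generate $\bar{\mathsf N}$, with Laurent, polynomial or reduced test functions.*

*Proof.* Let $\mathfrak s$ be the Lie algebra defined by (2) with Laurent test functions. Let $\mathfrak s_{\ge r}$ be its subalgebra in degrees $\ge r>0$. By PBW, the modules $U(\mathfrak s)/U(\mathfrak s)\mathfrak s_{\ge r}$, with their cyclic vectors $v$, separate the elements of $U(\mathfrak s)$.

Let $\xi$ be a homogeneous functional on such a module. Every vector is killed by all elements of $\mathfrak s$ of large degree. Hence
$$\xi\big(e_{i_1}(x_1)\cdots e_{i_n}(x_n)v\big)\in\mathbb C((x_1))\cdots((x_n)).$$
Multiply this series by $\prod(x_a-x_b)$ over pairs of different colours. By the first relation of (2), the product does not depend on the order of the letters. It is then bounded below in every variable and homogeneous. So it is a colour-symmetric Laurent polynomial $f$.

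Now insert the Serre relation, in the variables $x_1,\dots,x_{1-a_{ij}},y$, and clear the other denominators. The two expansions of $1/(x_a-y)$ differ by $\delta(x_a,y)$, so we obtain $f\prod_a\delta(x_a,y)=0$. Thus $f$ vanishes when $1-a_{ij}$ variables of colour $i$ equal a variable $y$ of colour $j$.

Expand $f$ in the differences $x_a-y$, for any $k$ variables of colour $i$. Each monomial must involve at least $k+a_{ij}$ of these differences. So the specialization defining $W^0$ vanishes to order at least $l(k+a_{ij})$. Symmetrically, it vanishes to order at least $k(l+a_{ji})$. By (13), the larger of these numbers is $kl-p_{ij}(k,l)$. This also holds when $a_{ij}=0$.

So $f\in W^0$. Hence $W^0$ separates $U(\mathfrak s)$, and $M=\bar{\mathsf N}$ is generated by (2).

With polynomial test functions, the quotient by (2) has the form $V[\mathsf x]$ in each weight. The element $x_1\cdots x_n$ is monic in $\mathsf x$, so it acts injectively. The polynomial and reduced statements therefore follow from the Laurent one. ∎

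**Proof of the Corollary.** Up to the sign of $\hbar$, the Yangian relations are (6) and the symmetric multiples of the Serre elements in Lemma 5. They lie in $\mathsf N$ and generate $\bar{\mathsf N}=\mathsf N/\hbar\mathsf N$. By graded Nakayama they generate $\mathsf N$. So the positive Yangian is $\mathsf Y\cong J$. It is torsion-free and nonnegatively graded, hence free. ∎

## 6. The classical limit on the curve

### 6.1. The Lie algebra $L$

By §4, $\bar U^\pm$ is a connected graded bialgebra in spaces, generated by primitive elements. The Milnor–Moore and PBW theorems hold in any $\mathbb Q$-linear abelian symmetric tensor category with colimits preserved by $\otimes$ [F, §7.2]. They say that such a bialgebra is the enveloping algebra of its primitives, and that symmetrization identifies an enveloping algebra with the symmetric algebra.

Hence $\bar U^\pm=U(L^\pm)$, where $L^\pm$ is the Lie algebra generated by the fields. Put
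$$L=L^-\oplus(\mathfrak h\otimes K\oplus\mathbb Cc\oplus\mathbb CD)\oplus L^+ .$$
It is closed under brackets by (R1)–(R5). Proposition 3 and PBW give $\bar U=U(L)$.

Lemma 2 gives, in the same way, a Lie algebra $\tilde L$ that maps onto both $L$ and $\mathfrak g$. The kernel of $\tilde L\to L$ is a graded ideal supported in heights $\ge2$ and $\le-2$.

The image of this ideal in $\mathfrak g$ is zero. Indeed, an element of least positive height in the image is killed by every $\operatorname{ad}f_i[1]$, so it vanishes by [K, Lemma 1.5]. Negative heights are treated in the same way. This defines $\pi:L\to\mathfrak g$.

### 6.2. Reduction to the rational model

Let $\mathfrak d\subset K_\alpha$ be the ideal of the small diagonal, and let a hat denote $\mathfrak d$-adic completion. On $K_n$, this is also the completion along the ideal $(z_a-z_b)_{a,b}$.

Since $\partial z$ is invertible, Taylor expansion $F\mapsto\exp(\sum x_a\partial_{z_a})F|_{\rm diag}$ gives an $\mathfrak S_n$-equivariant isomorphism
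$$\hat K_n\cong K[[x_1,\dots,x_n]]/(x_1+\dots+x_n),$$
as one checks on associated graded rings. So $\hat K_\alpha$ is the completion of $K\otimes O_\alpha^{red}$, where $O^{red}_\alpha$ is the translation-invariant part of $O_\alpha$. The ring $\hat K_\alpha[[\hbar]]$ is flat over both $K_\alpha[[\hbar]]$ and $O_\alpha^{red}[\hbar]$.

Under this isomorphism, $\sigma^tz_a-z_b$ becomes $x_a-x_b+t\hbar$ times an invertible divided difference. By (3), $\zeta_{ab}$ becomes the rational $\zeta_{ab}$ times a unit congruent to $1$ modulo $\hbar$.

The two completed shuffle maps therefore differ by an automorphism of their common source. This automorphism multiplies each word by a unit and is the identity modulo $\hbar$. Kernels commute with flat base change, so
$$\hat K_\alpha\otimes_{K_\alpha}\bar U^+_\alpha\ \cong\ \hat K_\alpha\otimes_{O^{red}_\alpha}\bar{\mathsf Y}_\alpha^{red}.\tag{15}$$
Both sides are quotients of the same module of words. The identification matches the Lie monomials on the two sides, and also the submodules generated by (2).

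The first relation of (2) holds in $\bar U^+$ by (6). By Lemma 6, $L^+_\alpha$ is killed by a power of $\mathfrak d$, so completion does not change it. By (15),
$$L_\alpha^+\cong K\otimes\mathfrak m_\alpha .$$
In particular, Lemma 5 shows that all the relations (2) hold in $L^+$. The same statements hold for $L^-$.

### 6.3. Proof of (b)

It remains to study $\ker\pi$. By (2), the derivations $\operatorname{ad}e_i[1]$ and $\operatorname{ad}f_i[1]$ are locally nilpotent on $L$. Their exponentials lift the simple reflections and preserve $\ker\pi$. So the set of weights of $\ker\pi$ is invariant under the Weyl group. This set contains neither $0$ nor any $\pm\alpha_i$, and hence contains no real root.

All weights of $L$ are positive, zero or negative, and $k\alpha_i$ is not a weight for $k\ge2$. So simple reflections preserve the set of positive weights of $\ker\pi$. In finite type, the longest Weyl element then shows that this set is empty. The negative weights are treated in the same way.

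In type $A_1^{(1)}$, the map $K\otimes\mathfrak m_\alpha\to K\otimes\mathfrak a_\alpha$ induced by $\pi$ is $\hat K_\alpha$-linear, hence $K$-linear. It is surjective, so it is bijective by (14). ∎

### 6.4. Proof of (d)

Let $\mathfrak s^K$ be the Lie algebra defined by (2) with test functions in $K_n$. By (15) and Proposition 10, the surjection $U(\mathfrak s^K)_\alpha\to\bar U^+_\alpha$ becomes bijective after completion. By Lemma 6, the submodule $\mathfrak s^K_\alpha$ is killed by a power of $\mathfrak d$. So the surjection is injective on $\mathfrak s^K_\alpha$.

Hence $\mathfrak s^K\cong L^+$ and $U(\mathfrak s^K)\cong\bar U^+$.

For each $i\ne j$, choose an element of $N^+$ congruent to $(\operatorname{ad}e_i[1])^{1-a_{ij}}e_j[1]$ modulo $\hbar$. Such an element exists by §6.2. Let $N'\subset N^+$ be the ideal generated by (6) and the colour-symmetric multiples of these elements.

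We have shown that $N^+_\alpha=N'_\alpha+\hbar N^+_\alpha$. These are finitely generated $K_\alpha[[\hbar]]$-modules, so Nakayama's lemma gives $N^+=N'$. The negative half follows by taking opposite algebras. ∎
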